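# Contraction of hybrid systems through grazing and Zeno events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burden and Coogan showed that a hybrid system contracts its intrinsic distance if its Jacobians have negative matrix measure and its saltation matrices are nonexpansive. Their theorem and its extension by Burden, Libby and Coogan exclude grazing and Zeno trajectories, and assume that the flow preserves piecewise smooth paths. We remove these restrictions. For smooth non-Zeno systems satisfying the two infinitesimal conditions, contraction is equivalent to continuity of the flow. The same holds if the Zeno trajectories end in a set of zero length. For an arbitrary closed Zeno set we give two further local conditions that are necessary and sufficient. The main tool is a mean value inequality that allows $k$ grazing jumps when the data are $C^k$. This count is optimal.

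## 1. Previous results and what is new

Burden and Coogan [1, Theorem 1] proved that the bounds $\mu(D_xf_j)\le c$ in every mode and $\|\Xi\|\le1$ for every saltation matrix imply

$$d_t(\phi_{t,s}x,\phi_{t,s}y)\le e^{c(t-s)}\,d_s(x,y). \tag{$*$}$$

Here $\mu$ is the matrix measure, $\phi$ is the hybrid flow and $d$ is the intrinsic distance of [3].

The strongest result I know for systems with resets is that of Burden, Libby and Coogan [2]. It allows time-dependent guards and resets, and includes a converse. Both papers assume that:

1. jumps are isolated;
2. the vector fields are transversal to the guards;
3. no trajectory is Zeno;
4. the flow maps piecewise smooth paths to piecewise smooth paths.

Paper [2] also assumes continuity of the flow and local constancy of the mode sequence on a large subset of each path. Its authors remark that their approach does not easily extend to Zeno trajectories.

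Sliding has been treated for Filippov systems, which have a single state space and no resets. Fiore, Hogan and di Bernardo [4] treat one switching surface. Liu, Borchhardt and Stursberg [5] treat several disjoint surfaces, and two intersecting ones in the plane.

This paper proves the following.

- **Theorem 1** bounds the Lipschitz constant of a continuous hybrid flow map by the gains of its linearizations. It needs no transversality and no hypothesis on mode sequences.
- **Theorem 2** proves $(*)$ without assumptions 1, 2 and 4, and allows Zeno trajectories that end in a set of zero length. For smooth data the only other dynamical hypothesis is continuity, which is necessary.
- **Theorem 3** characterizes $(*)$ when there is an arbitrary closed Zeno or sliding set, which trajectories may enter and leave any number of times.

Section 6 gives contracting systems with nontrivial resets that the earlier theorems exclude, and examples showing that the hypotheses are sharp.

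The proofs in [1, 2] differentiate the image of a path under the flow. We do not assume that this image is even rectifiable. Instead we compare trajectories with the same sequence of jumps, and remove the error caused by grazing with a Sard-type argument.

## 2. Setting and statements

### Systems and arcs

There are countably many modes $j$ and countably many edges $e:j\to j'$.

Mode $j$ has a vector field $f_j:\mathbb R\times\mathbb R^{n_j}\to\mathbb R^{n_j}$ and a domain $D_j(t)\subset\mathbb R^{n_j}$. It also has a norm $|\cdot|_{t,x}$, which may depend continuously on $(t,x)$, as in [6].

Edge $e$ has a guard function $g_e:\mathbb R\times\mathbb R^{n_j}\to\mathbb R^{p_e}$ and a reset $R_e:\mathbb R\times\mathbb R^{n_j}\to\mathbb R^{n_{j'}}$.

All $f_j,g_e,R_e$ are of class $C^k$, where $1\le k\le\infty$. No nondegeneracy of $g_e$ is assumed.

An *arc* on $[s,t]$ consists of finitely many edges $e_i:j_{i-1}\to j_i$, times $s=\theta_0\le\theta_1\le\dots\le\theta_N\le\theta_{N+1}=t$, and solutions $x_i$ of $\dot x=f_{j_i}$ on $[\theta_i,\theta_{i+1}]$, such that

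$$g_{e_i}(\theta_i,x_{i-1}(\theta_i))=0,\qquad x_i(\theta_i)=R_{e_i}(\theta_i,x_{i-1}(\theta_i))\qquad(1\le i\le N).$$

Several jumps may occur at the same time. A cascade of resets triggered by one guard may also be treated as one edge, with the composite reset.

At a jump from $(\theta,x)$ along an edge $j\to j'$, put

$$a=\partial_tg+D_xg\,f_j,\qquad b=\partial_tR+D_xR\,f_j-f_{j'}(\theta,R(\theta,x)).$$

The jump is *transversal* if $a\ne0$ and *grazing* if $a=0$. Its linearization is the relation

$$D_xg\,w^-+\tau a=0,\qquad w^+=D_xR\,w^-+\tau b\qquad\text{for some }\tau\in\mathbb R. \tag{1}$$

For scalar $g$ and $a\neq0$, this says $w^+=\Xi w^-$, where $\Xi=D_xR-b\,D_xg/a$ is the usual saltation matrix. Relation (1) also makes sense when $a=0$.

A *variation* along an arc solves $\dot w=D_xf_{j_i}w$ between jumps and satisfies (1) at jumps. The *gain* of the arc is the least $\Lambda$ such that $|w_{\rm final}|\le\Lambda|w_{\rm initial}|$ for all variations. If all jumps are transversal with scalar guards, the gain is the norm of the product of the variational and saltation matrices.

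An arc is *admissible* if it has at most $k$ grazing jumps and $b=0$ at each of them.

### Distance and continuity

Let $D(t)=\coprod_jD_j(t)$, and declare certain pairs of its points *glued*. In [1, 2], a guard point is glued to its reset.

A *chain* is a finite sequence of Lipschitz paths, each in one domain, with the end of each equal or glued to the start of the next. The intrinsic pseudodistance $d_t\in[0,\infty]$ is the infimum of the total lengths of chains. We assume throughout:

**(D)** For each $x\in D_j(t)$ and $\varepsilon>0$, we have $d_t(y,y')\le(1+\varepsilon)|y-y'|_{t,x}$ for all $y,y'\in D_j(t)$ near $x$.

This holds for open or convex domains, by joining $y$ to $y'$ with a segment. It holds for $C^1$ submanifolds with corners, by using a segment in a chart.

We call $\Phi:D(s)\to D(t)$ *continuous* if it sends glued points to points at distance zero, and $\Phi\circ\gamma$ is $d_t$-continuous for every Lipschitz path $\gamma$ in a domain. Ordinary continuity from $d_s$ to $d_t$ implies this.

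A subset of $D(t)$ has *zero length* if it has countable covers with arbitrarily small sum of $d_t$-diameters.

**Theorem 1 (mean value inequality).** *Let $\Phi:D(s)\to D(t)$ be continuous, let $\Lambda<\infty$, and let $S\subset D(s)$ be such that $\Phi(S)$ has zero length. Suppose every $x\notin S$ is joined to $\Phi(x)$ by an admissible arc of gain at most $\Lambda$. Then*

$$d_t(\Phi x,\Phi y)\le\Lambda\,d_s(x,y)\qquad\text{whenever }d_s(x,y)<\infty .$$

*For every finite $k\geq1$, the statement becomes false if $k+1$ grazing jumps are allowed.*

### Contraction

A *flow* is a family of maps $\phi_{t,s}:D(s)\to D(t)$, $s\le t$, with $\phi_{s,s}=\mathrm{id}$ and $\phi_{u,t}\phi_{t,s}=\phi_{u,s}$ up to distance zero. A trajectory is *finite on $[s,t]$* if it follows an arc from $x$ to $\phi_{t,s}x$. We impose three conditions on these arcs.

**(F)** $\mu(D_xf_j)\le c$ between jumps.

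**(J)** At each jump, (1) implies $|w^+|\le|w^-|$.

**(G)** For some $T>0$, no arc has more than $k$ grazing jumps in a time interval of length at most $T$.

Condition (F) is stated for norms that are constant in each mode. By Coppel's inequality it makes $e^{-ct}|w(t)|$ nonincreasing between jumps. For variable norms, take this last property as (F).

At a transversal jump with scalar guard, (J) is exactly $\|\Xi\|\le1$. Lemma 3 shows that (J) at a grazing jump usually follows from this. **Condition (G) is vacuous for $C^\infty$ data.**

**Theorem 2.** *Assume (F), (J) and (G). Suppose that for all $s\le t$, the endpoints of the trajectories that are not finite on $[s,t]$ form a set of zero length. Then $(*)$ holds for all $s\le t$ and all $x,y$ if and only if every $\phi_{t,s}$ is continuous.*

The zero-length hypothesis holds if there are no Zeno trajectories. It also holds if they all come to rest, at their Zeno times, in a countable set of equilibria.

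**Relation to [1, 2].** Their contraction theorems correspond to the case $k=1$ with no grazing and no Zeno trajectories. One point of interpretation is needed. Both papers apply $\Xi$ at every jump, which is legitimate for jumps on $\{g=0\}$, and hence for domains cut off at the guards.

If initial states in the interior of a guard are allowed, their immediate jump is an edge with guard function $t-s$. For that edge, (J) requires $\|D_xR\|\le1$.

This requirement cannot simply be omitted. Take two copies of $\mathbb R$ with $f_1=1$ and $f_2=-1$, guard $\{x\ge0\}$ in the first, and $R(x)=2x$. The flow is continuous, $c=0$ and $\Xi=-1$. Yet the points $0$ and $2$ of mode 2 are at distance at most $1$, and two time units later they are at distance $2$.

### General Zeno sets

For Theorem 3, let the domains, norms and gluing be independent of time, as in [1]. Let $M$ be the metric space obtained by identifying points at distance zero. We assume:

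- $M$ is geodesic, which holds if $d$ is finite and closed balls are compact [7, §2.5];
- the flow induces a jointly continuous map $(t,s,x)\mapsto\phi_{t,s}x$ on $M$;
- $Z\subset\mathbb R\times M$ is closed, and every trajectory that avoids $Z$ on $[s,t]$ is finite on $[s,t]$.

The continuation past Zeno times is thus part of the given flow, as in [8]. We do not construct it.

Let $Z_s$ be the slice of $Z$ at time $s$. For fixed $s$, write $x^h=\phi_{s+h,s}x$ and

$$\Delta_s(x,y)=\limsup_{h\downarrow0}\frac{d(x^h,y^h)-d(x,y)}h .$$

**Theorem 3.** *In this setting, assume (F), (J) and (G). Then $(*)$ holds if and only if the following conditions hold at every $(s,z)\in Z$.*

**(Z1)** *For each $\varepsilon>0$, we have $\Delta_s(z,z')\le(c+\varepsilon)d(z,z')$ for all $z'\in Z_s$ near $z$.*

**(Z2)** *If $h_n\downarrow0$, $x_n\to z$, and the trajectory from $(s,x_n)$ meets $Z$ during $[s,s+h_n]$, then*

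$$d(x_n^{h_n},z^{h_n})\le d(x_n,z)+o(h_n).$$

Condition (Z1) is the analogue of (F) on $Z$. Condition (Z2) is the analogue of (J) for entry into $Z$, and it does not involve $c$. Proposition 4 gives a way to check it without following the infinitely many jumps.

## 3. Proof of Theorem 1

### A real-variable lemma

The first lemma combines the first-passage idea of Riesz's rising sun lemma with the covering argument of the Morse–Sard theorem [9]. It requires no measurability.

**Lemma 1.** *Let $H:[0,\ell]\to\mathbb R$ be continuous and let $L\ge0$. Suppose $[0,\ell]$ is the union of a set $S_0$, with $H(S_0)$ Lebesgue null, and countably many sets $E$ of the following kind. For each $E$ there are an integer $q\ge1$, a bounded map $\vartheta:E\to\mathbb R^q$, and a nondecreasing function $\omega\geq 0$ with $\omega(\delta)=o(\delta^q)$ as $\delta\downarrow0$, such that*

$$|H(r)-H(r')|\le L|r-r'|+\omega\big(|\vartheta(r)-\vartheta(r')|_\infty\big)\qquad(r,r'\in E).$$

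*Then $H(\ell)-H(0)\le L\ell$.*

*Proof.* Put $u(r)=H(r)-Lr$ and suppose $u(\ell)>u(0)$. For $v\in I=[u(0),u(\ell)]$, let $r_v$ be the least $r$ with $u(r)=v$. If $v<v'$, the intermediate value theorem gives $r_v<r_{v'}$. Hence

$$0<v'-v=H(r_{v'})-H(r_v)-L|r_{v'}-r_v|. \tag{2}$$

By (2), the map $H(r_v)\mapsto v$ is well defined and 1-Lipschitz. So $\{v:r_v\in S_0\}$ is null.

Now fix $E$, and cover $\vartheta(E)$ by $O(\delta^{-q})$ cubes of side $\delta$. If $r_v,r_{v'}\in E$ have images in the same cube, then (2) and the hypothesis give $|v-v'|\le\omega(\delta)$. So $\{v:r_v\in E\}$ has outer measure $O(\delta^{-q}\omega(\delta))$, which tends to zero.

Thus the nondegenerate interval $I$ is a countable union of null sets, a contradiction. ∎

### Countably many types of arcs

Fix $s\le t$, an initial mode, an edge sequence $e_1,\dots,e_N$, and an integer radius. Consider the arcs with these edges that stay in the open balls of that radius.

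Multiply each vector field by a smooth compactly supported function of $x$ equal to $1$ on the ball. This changes neither these arcs nor their variations. The modified field of mode $j_i$ has a global $C^k$ flow $\psi_i(\theta,\sigma,\cdot)$ from time $\sigma$ to time $\theta$. Define $C^k$ maps $F_i=(\hat g_i,\rho_i)$ by

$$\hat g_i(\theta,\xi)=g_{e_i}\big(\theta,\psi_{i-1}(\theta,s,\xi)\big),\qquad
\rho_i(\theta,\xi)=\psi_i\big(s,\theta,R_{e_i}(\theta,\psi_{i-1}(\theta,s,\xi))\big).$$

For an arbitrary vector $z=(\xi,\theta_1,\dots,\theta_N)$, put

$$\xi_0(z)=\xi,\qquad \xi_i(z)=\rho_i(\theta_i,\xi_{i-1}(z)),\qquad G_i(z)=\hat g_i(\theta_i,\xi_{i-1}(z)),$$

and let $G=(G_1,\dots,G_N)$ and $X(z)=\psi_N(t,s,\xi_N(z))$. If $z$ lists the initial state and jump times of one of our arcs, then $G(z)=0$ and the arc ends at $X(z)$.

At its $i$th jump, let $A^-=D_\xi\psi_{i-1}(\theta_i,s,\xi_{i-1})$ and $A^+=D_\xi\psi_i(\theta_i,s,\xi_i)$. Both matrices are invertible. The chain rule gives

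$$D\hat g_i(\tau,\eta)=D_xg\,A^-\eta+\tau a,\qquad A^+D\rho_i(\tau,\eta)=D_xR\,A^-\eta+\tau b. \tag{3}$$

Comparing (3) with (1), each $\zeta=(\eta,\tau_1,\dots,\tau_N)\in\ker DG(z)$ defines a variation that starts at $\eta$ and ends at $DX(z)\zeta$. So for an arc of gain at most $\Lambda$,

$$|DX(z)\zeta|\le\Lambda|\eta|\qquad\text{for }\zeta\in\ker DG(z). \tag{4}$$

For an admissible arc, let $q$ be the larger of $1$ and its number of grazing jumps. Then $q$ is finite and $q\le k$.

The *order* of the $i$th jump is the least $m\in\{1,\dots,q\}$ with $\partial_\theta^mF_i(\theta_i,\xi_{i-1})\ne0$. If there is no such $m$, call the jump *flat*. By (3) and admissibility, the jumps of order 1 are exactly the transversal ones. In particular, at most $q$ jumps are flat.

The *type* of an arc consists of its initial mode, its edge sequence, the radius, $q$, and the order or flatness of each jump. There are countably many types. This sorting by order of vanishing is in the spirit of Morse's decomposition [9].

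### Comparing arcs of one type

**Lemma 2.** *Let $P$ be the set of vectors $z$ of the admissible arcs of one type with gain at most $\Lambda$. Let $z^*\in P$ and $\varepsilon>0$. There are a neighbourhood $U$ of $z^*$ and a nondecreasing function $\omega(\delta)=o(\delta^q)$ such that*

$$|X(z)-X(z')|\le(\Lambda+\varepsilon)|\xi-\xi'|+\omega(\delta)\qquad(z,z'\in P\cap U).$$

*Here $\delta=\max_{i\text{ flat}}|\theta_i-\theta_i'|$, with $\delta=0$ if no jump is flat. The two norms are those at the final and initial points of the arc $z^*$.*

*Proof.* By a box we mean a product of closed balls and intervals. Take small boxes $B_i$ centred at $(\theta_i^*,\xi_{i-1}(z^*))$. Take a box $U_0$ centred at $z^*$ such that $(\theta_i,\xi_{i-1}(z))\in B_i$ for all $z\in U_0$. Constants $C$ may depend on these boxes, but not on $z,z'$ or $\varepsilon$. Let $z,z'\in P\cap U_0$.

*Step 1: jumps of order $m$.* Let $\chi$ be a component of $\hat g_i$ if $m=1$, and of $\partial_\theta^{m-1}F_i$ if $m\ge2$. Choose it so that $\partial_\theta\chi\ne0$ at the centre of $B_i$.

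The function $\chi$ is $C^1$ because $m\le k$. It vanishes at $(\theta_i,\xi_{i-1}(z))$ for every $z\in P$. We choose $B_i$ so small that $\partial_\theta\chi$ is bounded away from zero on it. The mean value theorem then gives

$$|\theta_i-\theta_i'|\le C|\xi_{i-1}(z)-\xi_{i-1}(z')|. \tag{5}$$

*Step 2: flat jumps.* The derivatives $\partial_\theta F_i,\dots,\partial_\theta^qF_i$ vanish at $(\theta_i',\xi_{i-1}(z'))$, and $\partial_\theta^qF_i$ is uniformly continuous on $B_i$. Taylor's theorem gives a nondecreasing $\omega_0(\delta)=o(\delta^q)$, independent of $z,z'$, such that

$$|F_i(\theta_i,\xi_{i-1}(z'))-F_i(\theta_i',\xi_{i-1}(z'))|\le\omega_0(\delta). \tag{6}$$

*Step 3: aligning the flat times.* Let $z''$ be $z'$ with its flat times replaced by those of $z$. It lies in every box that contains $z$ and $z'$, although it need not describe an arc.

Each $F_i$ is Lipschitz on $B_i$. Induction on $i$, using (5) at nonflat jumps and (6) at flat ones, gives

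$$|\xi_i(z)-\xi_i(z')|\le C\big(|\xi-\xi'|+\omega_0(\delta)\big).$$

The vectors $z$ and $z''$ differ only in the initial state and the nonflat times. So (5) yields

$$|z-z''|\le C\big(|\xi-\xi'|+\omega_0(\delta)\big). \tag{7}$$

The vectors $z'$ and $z''$ differ only in the flat times. A second induction, using (6) and $G(z')=0$, gives $|\xi_i(z'')-\xi_i(z')|+|G_i(z'')|\le C\omega_0(\delta)$. Therefore

$$|X(z'')-X(z')|+|G(z'')|\le C\omega_0(\delta). \tag{8}$$

*Step 4: using the gain.* Let $W$ be a linear right inverse of $DG(z^*)$ on its range. Applying (4) to $\zeta-W\,DG(z^*)\zeta$ shows that

$$|DX(z^*)\zeta|\le\Lambda|\eta|+C|DG(z^*)\zeta|\qquad\text{for every }\zeta .$$

The maps $X$ and $G$ are $C^1$. So for any $\varepsilon'>0$ there is a box $U\subset U_0$ centred at $z^*$ on which

$$|X(z)-X(z'')|\le\Lambda|\xi-\xi'|+C|G(z)-G(z'')|+\varepsilon'|z-z''|.$$

Insert $G(z)=0$, (7) and (8), and choose $\varepsilon'$ with $C\varepsilon'\le\varepsilon$. This proves the lemma, with $\omega$ a constant multiple of $\omega_0$. ∎

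### Completion of the proof

Let $\gamma:[0,\ell]\to D_j(s)$ be a Lipschitz path parametrized by arclength. We show that

$$d_t(\Phi\gamma(0),\Phi\gamma(\ell))\le\Lambda\ell, \tag{9}$$

using the hypothesis on arcs only at points of $\gamma$.

Put $H(r)=d_t(\Phi\gamma(0),\Phi\gamma(r))$. This function is finite and continuous, because $\Phi\circ\gamma$ is continuous and $[0,\ell]$ is connected. Let $S_0=\gamma^{-1}(S)$. Then $H(S_0)$ is null, being a 1-Lipschitz image of a set of zero length.

For each $r\notin S_0$, choose an arc as in the hypothesis, together with its type and its vector $z(r)$. Fix $\varepsilon>0$ and a type. By Lemma 2, (D) and continuity of the norms, each pair $(r^*,z(r^*))$ of this type has a bounded neighbourhood in which any two pairs $(r,z(r))$, $(r',z(r'))$ of this type satisfy

$$\begin{aligned}|H(r)-H(r')|&\le(1+\varepsilon)\,|X(z(r))-X(z(r'))|\\&\le(1+\varepsilon)^2(\Lambda+\varepsilon)|r-r'|+(1+\varepsilon)\,\omega(\delta).\end{aligned}$$

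Subsets of Euclidean space are Lindelöf, so countably many of these neighbourhoods cover all pairs of this type. For each such neighbourhood, let $E$ be the set of $r$ of this type whose pair lies in it. Let $\vartheta(r)\in\mathbb R^q$ list the flat times, padded with zeros.

There are countably many types, so Lemma 1 applies with $L=(1+\varepsilon)^2(\Lambda+\varepsilon)$. Letting $\varepsilon\to0$ proves (9).

Now sum (9) over the paths of a chain from $x$ to $y$. The gluings contribute zero. Taking the infimum over chains proves the inequality of Theorem 1. Optimality of the count is proved in §6.3. ∎

## 4. Proof of Theorem 2

Clearly $(*)$ implies continuity.

For the converse, first let $t-s\le T$. At a grazing jump, (J) with $w^-=0$ and $\tau=1$ gives $b=0$. Together with (G), this makes every finite trajectory admissible. By (F) and (J), its gain is at most $e^{c(t-s)}$.

Apply Theorem 1, with $S$ the set of initial states whose trajectories are not finite on $[s,t]$. This gives $(*)$ for $t-s\le T$. The general case follows by composition. ∎

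Theorem 1 also allows expanding jumps. Suppose the data are smooth, (J) is weakened to $|w^+|\le K|w^-|$ with $K\ge1$, and finite trajectories make at most $N_0+(t-s)/\tau_a$ jumps on $[s,t]$. For a continuous flow, the same argument on the whole interval gives the Lipschitz constant

$$K^{N_0}\exp\big((c+\tau_a^{-1}\log K)(t-s)\big).$$

The next lemma shows that, for ordinary guards, nothing new has to be checked at a grazing point.

**Lemma 3.** *Let $g$ be scalar with $D_xg\ne0$ at a jump point $(\theta_0,x_0)$. Suppose the trajectory satisfies $g>0$ just before time $\theta_0$. If $\|\Xi\|\le1$ at all nearby points of $\{g=0,\ a<0\}$, then (J) holds at $(\theta_0,x_0)$.*

*Proof.* Let $\psi$ be the local flow and put $\hat g(\theta,\xi)=g(\theta,\psi(\theta,\theta_0,\xi))$, so that $\partial_\theta\hat g=a$. Choose $v$ with $D_xg\,v>0$. The implicit function theorem gives a $C^1$ function $\lambda$ with $\lambda(\theta_0)=0$ and $\hat g(\theta,x_0+\lambda(\theta)v)=0$.

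For $\theta$ slightly less than $\theta_0$ we have $\hat g(\theta,x_0)>0$, so $\lambda(\theta)<0$. Hence $\lambda'(\theta_n)>0$ along some sequence $\theta_n\uparrow\theta_0$. At the corresponding guard points, $a=-\lambda'(\theta_n)D_\xi\hat g\,v<0$. So (J) holds at those points.

Now let $(w^-,\tau)$ satisfy the first equation of (1) at $(\theta_0,x_0)$. Since $D_xg\ne0$, there are $w_n^-\to w^-$ such that $(w_n^-,\tau)$ satisfies that equation at the $n$th point. Pass to the limit in $|w_n^+|\le|w_n^-|$. ∎

## 5. Proof of Theorem 3

If $(*)$ holds, then $\Delta_s\le c\,d$, which gives (Z1). Condition (Z2) follows because $(e^{ch_n}-1)\,d(x_n,z)=o(h_n)$.

Conversely, assume (Z1) and (Z2), and fix $s$.

*Step 1: away from $Z$.* For $0<h\le T$, let $O_h\subset M$ be the set of states whose trajectories avoid $Z$ on $[s,s+h]$. Since $Z$ is closed and the flow is continuous, the sets $O_h$ are open and increase to $M\setminus Z_s$ as $h\downarrow0$. So every compact set disjoint from $Z_s$ lies in $O_h$ for small $h$.

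Suppose $B(x,3\varrho)\subset O_h$. Nearly minimal chains between points of $B(x,\varrho)$ stay in $B(x,3\varrho)$. Along these chains, (9) applies with $\Lambda=e^{ch}$. Hence $\phi_{s+h,s}$ is $e^{ch}$-Lipschitz on $B(x,\varrho)$.

Subdividing a geodesic, and using continuity at its endpoints, we obtain

$$d(x^h,y^h)\le e^{ch}d(x,y)\quad\text{if some geodesic from $x$ to $y$ has its interior in }O_h. \tag{10}$$

*Step 2: a local bound at every point.* We claim that for each $z\in M$ and $\varepsilon>0$,

$$\Delta_s(z,y)\le(c+\varepsilon)\,d(z,y)\qquad\text{for all $y$ near $z$}. \tag{11}$$

We use the following consequence of the triangle inequality: if $x'$ lies on a geodesic from $x$ to $x''$, then

$$\Delta_s(x,x'')\le\Delta_s(x,x')+\Delta_s(x',x''). \tag{12}$$

If $z\notin Z_s$, short geodesics from $z$ miss $Z_s$, and (10) gives (11).

Let $z\in Z_s$. Take $y$ in a ball about $z$ on which the inequality of (Z1) holds. Let $\gamma:[0,\ell]\to M$ be a unit-speed geodesic from $z$ to $y$.

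Let $\alpha$ be the last parameter with $\gamma(\alpha)\in Z_s$, and let $\alpha_h$ be the last with $\gamma(\alpha_h)\notin O_h$. Then $\alpha_h\ge\alpha$, and $\alpha_h\to\alpha$ as $h\downarrow0$ by Step 1. Condition (Z2) at $\gamma(\alpha)$ and inequality (10) give

$$d(\gamma(\alpha)^h,\gamma(\alpha_h)^h)\le\alpha_h-\alpha+o(h),\qquad d(\gamma(\alpha_h)^h,y^h)\le e^{ch}(\ell-\alpha_h).$$

Adding these inequalities yields $\Delta_s(\gamma(\alpha),y)\le c(\ell-\alpha)$. By (Z1), $\Delta_s(z,\gamma(\alpha))\le(c+\varepsilon)\alpha$. Now (12) gives (11).

*Step 3: the global bound.* Take a geodesic between arbitrary points $x$ and $y$. By Cousin's lemma, it has a finite tagged partition in which each piece lies in the neighbourhood that (11) assigns to its tag. Split each piece at its tag and apply (11) and (12). Letting $\varepsilon\to0$ gives $\Delta_s(x,y)\le c\,d(x,y)$.

This holds for every $s$. So the continuous function $t\mapsto e^{-ct}d(\phi_{t,s}x,\phi_{t,s}y)$ has nonpositive upper right Dini derivative everywhere. It is therefore nonincreasing, which is $(*)$. ∎

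The following criterion says, roughly, that (Z2) holds if the velocity along the constraint set is continuous and trajectories leave that set tangentially.

**Proposition 4.** *Let $(s,z)\in Z$, let $Z\subset\mathbb R\times Y$ for some $Y\subset M$, and put $\nu(x)=d(x,Y)$. Let $\pi$ be a Lipschitz map from a neighbourhood of $z$ to a finite-dimensional normed space. Suppose that near $(s,z)$:*

1. *$\pi$ is isometric on $Y$, and $|\pi x-\pi z|\le(1+C\nu(x))\,d(x,z)$;*
2. *trajectories are uniformly Lipschitz in time, and $\frac{d}{dt}\pi(x(t))=V(t,x(t))$ almost everywhere, with $V$ continuous at $(s,z)$;*
3. *$\nu(\phi_{t+h,t}z')=o(h)$ uniformly for $(t,z')\in Z$.*

*Then (Z2) holds at $(s,z)$.*

*Proof.* Write $x=x_n$ and $h=h_n$. The trajectories of $x$ and $z$ both meet $Z$ during $[s,s+h]$. Hence $\nu(x)=O(h)$ by hypothesis 2, and $\nu(x^h)+\nu(z^h)=o(h)$ by hypothesis 3.

Approximate $x^h$ and $z^h$ within $o(h)$ by points of $Y$. Using isometry on $Y$, then continuity of $V$, and then the inequality in hypothesis 1, we get

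$$d(x^h,z^h)\le|\pi x^h-\pi z^h|+o(h)\le|\pi x-\pi z|+o(h)\le(1+O(h))\,d(x,z)+o(h).$$

Since $d(x,z)\to0$, this is (Z2). ∎

## 6. Examples and sharpness

### 6.1 Grazing with a nontrivial reset

Mode 1 has state $(p,y)\in[0,\infty)\times[-1,1]$, the $\ell^1$ norm, and dynamics

$$\dot p=\sin t-p,\qquad\dot y=-y.$$

Mode 2 has state $y$ and dynamics $\dot y=-y$. Its domain is $[-1,1]$ when $\sin t\le0$, and is empty otherwise.

If $p=0$ and $t\in[\pi,2\pi)$ modulo $2\pi$, the state jumps to mode 2 by $y\mapsto\lambda(t)y$, where $\lambda(t)=1-\frac12\sin^2t$. At times in $2\pi\mathbb Z$ it returns by $y\mapsto(0,y)$. We glue $(0,y)$ to $\lambda(t)y$ whenever $\sin t\le0$. Some trajectories reach $p=0$ tangentially, at times in $2\pi\mathbb Z$, so [1, 2] do not apply.

Condition (F) holds with $c=-1$. For the first edge, $a=\sin t$ and $b=-y\sin t\cos t$. When $a\ne0$,

$$\Xi w=y\cos t\;w_p+\lambda(t)\,w_y,$$

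so $\|\Xi\|\le1$. When $a=0$, relation (1) gives $w_p=0$ and $w^+=w_y$. The return jump is triggered by time and is isometric. Thus (J) holds.

Continuity is clear on time intervals where $\sin t\ge0$. On an interval $[s,t]\subset[\pi,2\pi]$, the quantity $e^\theta p(\theta)$ is strictly decreasing in mode 1. So the hitting time depends continuously on the initial state, on the closed set of states that hit by time $t$. The formulas with and without a jump give equal or glued points when the hitting time is $t$. Initial gluings are also respected.

The proof of Theorem 2 therefore applies on each half-period. By composition, $(*)$ holds with $c=-1$.

### 6.2 A line of Zeno points

Take one mode with domain $\{(p,\sigma,y):0\le p\le\sigma\le\frac12\}$, the $\ell^\infty$ norm, and a smooth input $u$. For $\sigma>0$, let

$$\dot p=1-p,\qquad\dot\sigma=-1-\sigma,\qquad\dot y=-2y+p(\sigma-p)+u(t).$$

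When $p=\sigma$, reset $p$ to $0$, and glue accordingly. This is an integrate-and-fire unit with a falling threshold, driving a filter.

Every trajectory with $\sigma>0$ makes infinitely many jumps and reaches the line $Y=\{p=\sigma=0\}$ after time $\log(1+\sigma)$. On $Y$, continue by $\dot y=-2y+u(t)$. Put $Z=\mathbb R\times Y$.

The functions $\sigma$ and $y$ are 1-Lipschitz for $d$, and $d$ is at most the $\ell^\infty$ distance. So closed balls in $M$ are compact, and $M$ is geodesic.

The flow is jointly continuous. For the components $(p,\sigma)$, this follows from transversality before the Zeno time, and from $0\le p\le\sigma$ from that time on. For $y$ it then follows by variation of constants.

Since $|\sigma-2p|+p\le2\sigma\le1$, condition (F) holds with $c=-1$. With $g=\sigma-p$ we find $a=-2$, $b=(-1,0,0)$ and

$$\Xi w=\big(\tfrac12(w_p-w_\sigma),\,w_\sigma,\,w_y\big).$$

So (J) holds. Distances within $Y$ decay at rate $2$, which gives (Z1). Proposition 4 with $\pi=y$ gives (Z2). By Theorem 3, $(*)$ holds with $c=-1$ before, across and after the Zeno times.

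Now take $u=0$, and change the dynamics on $Y$ alone to $\dot y=-2y+1$. Continuity, (F), (J), (G) and (Z1) still hold. The states $(0,\delta,0)$ and $(0,0,\delta)$ are at distance $\delta$. After time $\log(1+\delta)$, their $y$-coordinates differ by $2\delta+O(\delta^2)$, so $(*)$ fails.

Hence (Z2) cannot be dropped from Theorem 3, and the set of zero length in Theorem 2 cannot be replaced by a line.

### 6.3 The grazing count in Theorem 1 is optimal

This construction adapts the idea of Whitney's counterexample [11]. Let $1\le k<\infty$ and $q=k+1$, and choose $\beta$ with $2^{-q/k}<\beta<\frac12$. On the Cantor set

$$Q=\Big\{\sum_{n\ge1}\epsilon_n\beta^n:\epsilon_n\in\{0,1\}\Big\}\subset[0,1),$$

define $\kappa\big(\sum\epsilon_n\beta^n\big)=\sum\epsilon_n2^{-qn}$.

If two digit sequences first differ at place $n$, the corresponding points of $Q$ are at least $\beta^n(1-2\beta)/(1-\beta)$ apart. Their $\kappa$-values differ by at most $2\cdot2^{-qn}$. Therefore

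$$|\kappa(\theta)-\kappa(\theta')|=o(|\theta-\theta'|^k)\qquad\text{uniformly on }Q.$$

By Whitney's extension theorem [10], a function on a compact subset of $\mathbb R$ with this property extends to a $C^k$ function whose derivatives of orders $1,\dots,k$ vanish on that set. Extend $\kappa$ in this way.

Expanding $x\in[0,1]$ in base $2^q$, and each digit in binary, gives points $t_1(x),\dots,t_q(x)\in Q$ with

$$x=\sum_{i=1}^q2^{i-1}\kappa(t_i(x)).$$

Take modes $0,\dots,q$, each with domain $[0,1]\times\mathbb R$, the Euclidean norm and the zero vector field. Use no gluing. The edge $i-1\to i$ has $g\equiv0$ and

$$R_i(t,x,y)=\big(x,\;y+2^{i-1}\kappa(t-i)\big).$$

Start from $(x,y)$ in mode $0$ at time $0$, and jump at the times $i+t_i(x)$. Each of these $k+1$ jumps has $a=0$, $b=0$ and $w^+=w^-$. So the arc has gain $1$. At time $q+1$ it ends at $\Phi(x,y)=(x,y+x)$ in mode $q$.

On the other modes let $\Phi$ be the identity, realized by arcs without jumps. Then the data are $C^k$ and $\Phi$ is continuous, but $\Phi$ is not 1-Lipschitz. This completes the proof of Theorem 1.

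### 6.4 Continuity does not follow from (F) and (J)

Let $\dot x=(1,1)$ in the negative quadrant. Let its two sides reset by the identity into two different copies of the plane, each with the same vector field and norm. All Jacobians vanish and all saltation matrices are the identity.

Arbitrarily close trajectories that pass on opposite sides of the corner enter different copies, and their distance then grows linearly in time. So continuity must be assumed in Theorem 2.
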